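\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\NL}{N_{\mathcal L}}
\newcommand{\NR}{N_{\mathcal R}}
\newcommand{\Li}{\mathfrak L}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Third quantization beyond Hartree approximation: Exact interaction correction for open-system bosonic transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Third quantization with Hartree approximation estimates the current of the boundary-driven Bose Hubbard model at polynomial cost, and the estimate has been proposed as an upper bound. We derive its error and test the bound analytically. Without truncating the Fock space, we show that an expansion around the noninteracting steady state gives the time-averaged current to any order in the interaction $U$. Each order has polynomial cost, and the error bound holds for times exponentially long in $1/|U|$. For the uniform chain we solve the Hartree equations exactly and express the true $U^2$ correction through a single one-particle integral, at every length, reservoir coupling, and bias. The Hartree current is independent of the length, whereas the true correction grows linearly with it. The sign of the difference proves the proposed bound at sufficiently weak interaction. The bound is not universal: for two sites and any $U\ne0$, the exact steady current exceeds the Hartree current by an unbounded factor at large bias.
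\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in optical lattices allow the flow of bosons to be studied with tunable interactions~\cite{Chien15,Amico22}. A standard description is the Bose Hubbard model (BHM) with Markovian reservoirs attached to its end sites~\cite{Landi22}. Each site can hold any number of bosons, so direct solutions of the Lindblad equation need a cutoff and reach only a few sites.

No cutoff is needed without interactions. Third quantization (3rd Q) then reduces the steady state to a matrix equation~\cite{Prosen10}, and the current of a uniform chain does not depend on its length~\cite{Asadian13,Pizorn13}. Espinoza-Ortiz and Chien~\cite{EC} added a self-consistent Hartree potential and obtained a method of polynomial cost for weak interactions. From comparisons with truncated simulations on at most four sites, they proposed that its current is an upper bound on the exact one. They also used its convergence with the length to describe large systems. Neither the error of the method nor the proposed bound was derived.

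Other approaches leave these questions open. Pseudoclassical simulations find a current that falls with the length~\cite{Bychek20,Kolovsky26}, while recent exact results concern noninteracting bosons~\cite{Muraev26}. Perturbation theory for Lindblad equations is well developed~\cite{Li14}. Ref.~\cite{Ferreira20} applied it at second order to driven spin chains, and Ref.~\cite{Ehlers26} gave diagram rules of polynomial cost around Gaussian bosonic generators and tested them numerically. Ref.~\cite{Kuo26} bounded the effect of a weak Kerr term at finite times and passed to steady states by assuming rapid mixing. Such an assumption is delicate here, because only two sites are damped and highly occupied inner sites can relax very slowly, as in anharmonic chains~\cite{Hairer09}.

Here we obtain three results, all far from equilibrium and in the infinite Fock space. The first is an error bound, at every order, for the expansion around the 3rd Q solution, with no assumption on mixing. The second and main result is the exact $U^2$ coefficient of the current in the uniform chain. It proves the bound proposed in Ref.~\cite{EC} at weak interaction and shows that the Hartree error grows linearly with the length. The third is a violation of that bound at large bias. For more than two sites, our statements concern the current averaged over an exponentially long, but finite, time.

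Sec.~\ref{sec:theory} defines the model, recalls the Hartree approximation, and gives the controlled expansion. Sec.~\ref{sec:ex} treats the uniform chain and the strongly biased dimer. Sec.~\ref{sec:disc} discusses the scope of the results, and Sec.~\ref{sec:concl} concludes. The estimates are proved in the Appendices.

\section{Theory and Approximation}\label{sec:theory}

\subsection{Lindblad equation of Bose Hubbard model}

We use the model of Ref.~\cite{EC} on $L\ge2$ sites, with $\hbar=1$:
\begin{equation}
H=-\sum_{j=1}^{L-1}t_j(a_j^\dagger a_{j+1}+a_{j+1}^\dagger a_j)+UV,\qquad V=\frac12\sum_j\eta_j n_j^2 .
\end{equation}
Here $n_j=a_j^\dagger a_j$, the $t_j$ are real and nonzero, and $|\eta_j|\le1$. The uniform chain has $t_j=\eta_j=1$. With $\mathcal D[x]\rho=x\rho x^\dagger-\frac12\{x^\dagger x,\rho\}$, the generator is
\begin{equation}
\Li\rho=-i[H,\rho]+\gamma\big\{(\NL+1)\mathcal D[a_1]+\NL\mathcal D[a_1^\dagger]+(\NR+1)\mathcal D[a_L]+\NR\mathcal D[a_L^\dagger]\big\}\rho .
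\end{equation}
We take $\gamma>0$ and $\NR>\NL\ge0$, and write
\begin{equation}
\bar N=\frac{\NL+\NR}2,\quad \Delta=\NR-\NL,\quad \nu=\frac\gamma2,\quad \sigma=1+\nu^2,\quad \alpha=\frac{\nu}{2\sigma}\le\frac14 .
\end{equation}
The mean of the inflow on the right and the outflow on the left is
\begin{equation}
\hat J=\nu\Delta-\nu(n_L-n_1).
\end{equation}
In a steady state its expectation is the current through every bond. Starting from the empty lattice, we define $\bar J_T=T^{-1}\int_0^T\Tr(\rho_s\hat J)\,ds$.

\subsection{Third quantization and Hartree approximation}

The substitution $b_j=i^ja_j$ makes the noninteracting problem real. Let $e_j$ be the unit vectors of $\mathbb C^L$, and define
\begin{gather}
P_j=e_je_j^T,\qquad P_\pm=P_L\pm P_1,\qquad \Omega=\sum_jt_j(e_{j+1}e_j^T-e_je_{j+1}^T),\nonumber\\
A=\Omega+\nu P_+,\qquad Q=\gamma(\NL P_1+\NR P_L).
\end{gather}
At $U=0$ the Heisenberg generator acts on normal-ordered symbols as
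\begin{equation}
\Li_0^*=-(Az)\cdot\partial_z-(A\bar z)\cdot\partial_{\bar z}+\sum_jQ_{jj}\partial_{z_j}\partial_{\bar z_j}.
\label{eq:L0}
\end{equation}
The one-particle propagator $g(s)=e^{-As}$ is a contraction. It decays, since an undamped eigenvector would vanish at site $1$ and hence everywhere. The steady state is Gaussian, and we denote its expectations by $\av{\cdot}_0$. Its covariance $Z_{jk}=\av{b_k^\dagger b_j}_0$ solves $\mathsf AZ=Q$, where
\begin{equation}
\mathsf AX=AX+XA^T .
\end{equation}
The Hartree approximation of Ref.~\cite{EC} replaces this equation by
\begin{equation}
\mathsf AZ+iU[\mathsf n,Z]=Q,\qquad \mathsf n=\operatorname{diag}(\eta_jZ_{jj}).
\label{eq:H}
\end{equation}

Our error bounds involve the total one-particle lifetime
\begin{equation}
\tau=1+\int_0^\infty\|g(s)\|_{\rm HS}^2\,ds ,
\end{equation}
where HS denotes the Hilbert-Schmidt norm. Appendix~\ref{app:a} shows that $\tau\le1+(1+\nu)^2L^3/(4\nu)$ for the uniform chain.

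\subsection{Controlled expansion for interacting bosonic systems}

Consider a number-conserving polynomial
\begin{equation}
O=\sum_{r\le k}\frac1{r!}\sum_{\mathbf i,\mathbf j}(o_r)_{\mathbf i\mathbf j}\,b^\dagger_{i_1}\cdots b^\dagger_{i_r}b_{j_1}\cdots b_{j_r}.
\end{equation}
Its kernel $o_r$ acts on the symmetric $r$-particle space. By Eq.~\eqref{eq:L0}, the equation $O=\av O_0-\Li_0^*F$ is solved from the highest order downward:
\begin{equation}
f_r=\int_0^\infty (g^T)^{\otimes r}\big[o_r+(r+1)\Tr_1(Q_1f_{r+1})\big]g^{\otimes r}ds,\qquad \av O_0=o_0+\Tr(Qf_1).
\label{eq:solve}
\end{equation}
Here $f_{k+1}=f_0=0$, and the subscript $1$ on $\Tr$ and $Q$ refers to the first particle. The usual perturbative recursion~\cite{Li14,Ehlers26} takes the form
\begin{equation}
O_0=\hat J,\qquad J_m=\av{O_m}_0,\qquad O_m=J_m-\Li_0^*F_m,\qquad O_{m+1}=i[V,F_m].
\label{eq:rec}
\end{equation}
Since $\Li^*=\Li_0^*+iU[V,\cdot]$, summing the recursion gives the operator identity
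\begin{equation}
\hat J=\sum_{m=0}^MJ_mU^m-\Li^*\sum_{m=0}^MU^mF_m+U^{M+1}O_{M+1}.
\label{eq:id}
\end{equation}

The kernels of $O_m$ are $i^m$ times real arrays, and $O_m$ is Hermitian. Hence $J_m=0$ for odd $m$. The kernels have $O(L^{2m+2})$ entries. After a Schur decomposition of $A$, the Sylvester equations solved by Eq.~\eqref{eq:solve} are triangular, so $J_m$ costs $O(L^{2m+3})$ arithmetic operations. The remaining task is to control the last term of Eq.~\eqref{eq:id}.

\begin{theorem}\label{th:1}
There are constants $c>0$ and $C_M$, depending only on $\gamma,\NL,\NR$ and, for $C_M$, on $M$, with the following property. If $0<|U|\tau^2\le c$ and $0<T\le\exp[c/(|U|\tau)]$, then
\begin{equation}
\Big|\bar J_T-\sum_{m=0}^MJ_mU^m\Big|\le C_M\Big[\tau\,(|U|\tau^2)^{M+1}+\frac{\tau^2}T\Big].
\end{equation}
For $L=2$ the upper limit on $T$ can be dropped.
\end{theorem}

The proof is in Appendix~\ref{app:a}. The profiles $t_j$ and $\eta_j$ are arbitrary, so the theorem also covers the diode and Su-Schrieffer-Heeger chains of Ref.~\cite{EC}.

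\section{Examples}\label{sec:ex}

From now on the chain is uniform. Let
\begin{equation}
B_j=e_je_{j+1}^T+e_{j+1}e_j^T,\quad B=\sum_{j=1}^{L-1}B_j,\quad B_\pm=B_{L-1}\pm B_1,\quad K=B+\nu P_-,\quad \zeta=[P_-,B].
\end{equation}
Direct multiplication gives
\begin{gather}
\mathsf AI=2\nu P_+,\qquad \mathsf AB=2P_-+\nu B_+,\qquad \mathsf AP_\pm=2\nu P_\pm-B_\mp,\qquad \mathsf AK=2\sigma P_-,\nonumber\\
\mathsf A\Omega=\mathsf A^*\Omega=\nu\zeta,\qquad [P_-,\Omega]=B_+ ,
\label{eq:alg}
\end{gather}
where $\mathsf A^*X=A^TX+XA$. Since $Q=2\nu\bar NP_++\nu\Delta P_-$, we recover the known noninteracting solution~\cite{Asadian13,Pizorn13}
\begin{equation}
Z=\bar NI+\alpha\Delta K,\qquad J_0=2\alpha\Delta .
\label{eq:Z}
\end{equation}

\subsection{Uniform chain in Hartree approximation}

Insert $Z=\bar NI+xB+yP_-+iz\Omega$ into Eq.~\eqref{eq:H}. By Eq.~\eqref{eq:alg}, the equation holds if
\begin{equation}
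2x+2\nu y=\nu\Delta,\qquad \nu x-y=Uyz,\qquad \nu z=-Uxy .
\end{equation}
The current is $J_H=2x$. Eliminating $y$ and $z$ gives
\begin{equation}
J_H\Big[\sigma+\frac{U^2}4\Big(\Delta-\frac{J_H}\nu\Big)^2\Big]=\nu\Delta .
\label{eq:cubic}
\end{equation}
Every real root solves the Hartree equations, and the length has dropped out. In particular,
\begin{equation}
J_H=J_0+J_2^HU^2+O(U^4),\qquad J_2^H=-4\nu\alpha^4\Delta^3,
\label{eq:J2H}
\end{equation}
uniformly in $L$.

For $L=2$ there are no other solutions, because Eq.~\eqref{eq:H} forces $\Tr Z=2\bar N$ and the ansatz is then general. For any $L$ the solution is unique when $4|U|\tau\NR<1$. Indeed, at fixed $\mathsf n$ Eq.~\eqref{eq:H} is a stable Lyapunov equation with $0\le Q\le\NR(A+A^T)$, so $0\le Z\le\NR$. Since $\mathsf A^{-1}$ increases operator norms by at most $\tau$, two solutions obey $\|Z-Z'\|\le4|U|\tau\NR\|Z-Z'\|$.

\subsection{Exact interaction correction of the uniform chain}

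The true second-order coefficient behaves differently.

\begin{theorem}\label{th:2}
For all $L\ge2$, $\gamma>0$, and $\NR>\NL\ge0$,
\begin{equation}
J_2=4J_2^H-16\alpha^3\Delta\,\ell\Big[\theta\,\bar N(\bar N+1)-(1-\theta)\frac{\Delta^2}4\Big].
\label{eq:main}
\end{equation}
Here $\ell=L-2+1/\sigma$, and
\begin{equation}
\theta=\frac\sigma\ell\Big[L-1-2\nu\int_0^\infty\|g\|_{\rm HS}^2\,(g_{11}^2-g_{1L}^2)\,ds\Big]
\label{eq:theta}
\end{equation}
depends only on $L$ and $\gamma$. It satisfies $\theta>1/2$ and
\begin{equation}
\frac{\ell}{(1+8\alpha^2)(L-2)+2/\sigma}\le\theta\le\frac{L-1}\ell .
\label{eq:bounds}
\end{equation}
\end{theorem}

We derive Eqs.~\eqref{eq:main} and \eqref{eq:theta} here. The inequalities are proved in Appendix~\ref{app:b}.

\emph{Two-particle notation.} We identify symmetric two-particle vectors with symmetric $L\times L$ matrices. For real matrices or operators, $\av{X,X'}=\Tr X^TX'$. For a symmetric one-particle matrix $R$, the operators $R_\oplus=R\otimes I+I\otimes R$ and $R_\otimes=R\otimes R$ act as $X\mapsto\{R,X\}$ and $X\mapsto RXR$. The two-body kernel of $V$ is the projector $v=\sum_k|P_k\rangle\langle P_k|$. Its one-body part is half the total number and plays no role.

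For two-particle vectors we write $X\wedge X'=|X\rangle\langle X'|-|X'\rangle\langle X|$. For an operator $Y$ on this space we put $\mathcal MY=\mathsf AY+Y\mathsf A^*$, so that
\begin{equation}
\mathcal M(X\wedge X')=\mathsf AX\wedge X'+X\wedge\mathsf AX' .
\end{equation}
The symmetric parts of $\mathsf A$ and $\mathcal M$ are the nonnegative maps $\mathsf SX=\nu\{P_+,X\}$ and $\mathcal SY=\mathsf SY+Y\mathsf S$. Finally, define
\begin{equation}
\xi=[v,B_\oplus]=\sum_{j=1}^{L-1}(P_j+P_{j+1})\wedge B_j,\qquad \mathcal M^*u=\xi,\qquad \mathcal E=\av{u,\xi}=\av{u,\mathcal Su}.
\end{equation}
The operator $u$ is real and antisymmetric. We use it through the identity
\begin{equation}
\av{u,\mathcal MY}=\av{\xi,Y}\quad\text{for every }Y .
\label{eq:dual}
\end{equation}

\emph{Wick reduction.} Since $\mathsf A^*(B-\nu P_-)=-2\sigma P_-$, the first step of Eq.~\eqref{eq:rec} gives $F_0=\alpha\,b^\dagger(B-\nu P_-)b$. Therefore
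\begin{equation}
O_1=i\alpha\sum_j\big[b_j^{\dagger2}b_j(Bb)_j-{\rm H.c.}\big].
\end{equation}
Wick order this operator with respect to the covariance \eqref{eq:Z}, whose diagonal is $\mathsf n=\bar NI+\alpha\nu\Delta P_-$. Its quartic kernel is $i\alpha\xi$, and its quadratic kernel is $2i\alpha[\mathsf n,B]=2i\alpha^2\nu\Delta\zeta$.

Because $\mathsf AZ=Q$, the second-derivative term of Eq.~\eqref{eq:L0} is absent when $\Li_0^*$ acts on Wick-ordered kernels. Thus $F_1$ has the Wick-ordered kernels $i\alpha u$ and $f=2i\alpha^2\Delta\Omega$. In $J_2=\av{i[V,F_1]}_0$, the quadratic part contributes
\begin{equation}
2i\Tr([\mathsf n,f]Z)=-4\nu\alpha^3\Delta^2\Tr(B_+Z)=-16\nu\alpha^4\Delta^3=4J_2^H .
\end{equation}
All four legs of the quartic part must be contracted with $V$. This gives
\begin{equation}
J_2=4J_2^H-\alpha\av{u,\Sigma},\qquad \Sigma=(Z+I)_\otimes\,v\,Z_\otimes-Z_\otimes\,v\,(Z+I)_\otimes .
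\label{eq:J2}
\end{equation}
Inserting Eq.~\eqref{eq:Z},
\begin{equation}
\Sigma=\alpha\Delta\,\bar N(\bar N+1)\,\xi+\alpha^2\Delta^2(1+2\bar N)[v,K_\otimes]+\alpha^3\Delta^3\,\Sigma_3,\qquad \Sigma_3=\sum_k\{K,P_k\}\wedge KP_kK .
\label{eq:Sigma}
\end{equation}
The reflection $e_j\mapsto(-1)^je_{L+1-j}$ preserves $A$ and $v$ and reverses $B$ and $K$. It therefore reverses $u$ and preserves $[v,K_\otimes]$, so the middle term drops out of $\av{u,\Sigma}$. The first term gives $\mathcal E$.

\emph{Summation of the cubic term.} We now show that $\av{u,\Sigma_3}$ is also determined by $\mathcal E$. The tool is a set of ordered double sums of conserved densities, a construction familiar from bilocal deformations of integrable chains~\cite{Bargheer09,Surace23}.

Introduce the auxiliary vectors $e_0=-\nu e_1$ and $e_{L+1}=\nu e_L$. Then $Ae_k=e_{k+1}-e_{k-1}$ and $Ke_k=e_{k+1}+e_{k-1}$ for all $1\le k\le L$. The definitions of $P_j$ and $B_j$ extend to
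\begin{equation}
P_0=\nu^2P_1,\qquad P_{L+1}=\nu^2P_L,\qquad B_0=-2\nu P_1,\qquad B_L=2\nu P_L .
\end{equation}
Let $\hat B_k=B_k$ for $0<k<L$ and $\hat B_k=B_k/2$ for $k=0,L$, so that $\sum_k\hat B_k=K$. Put $G_k=2P_k+e_{k-1}e_{k+1}^T+e_{k+1}e_{k-1}^T$ for $1\le k\le L$, with $G_0=2\sigma P_1$ and $G_{L+1}=2\sigma P_L$. Then
\begin{align}
\mathsf AP_k&=B_k-B_{k-1}, & \mathsf A\hat B_k&=G_{k+1}-G_k,\label{eq:cont}\\
\{K,P_k\}&=B_k+B_{k-1}, & KP_kK&=G_k+P_{k+1}-2P_k+P_{k-1}.\label{eq:KPK}
\end{align}
The relation for $\hat B_k$ holds for $0\le k\le L$, and the other three for $1\le k\le L$. Define
\begin{equation}
Y_1=\sum_{1\le j<k\le L}P_j\wedge P_k,\qquad Y_2=\sum_{0\le j<k\le L}\hat B_j\wedge\hat B_k,\qquad Y_3=\sum_{k=1}^{L-1}P_k\wedge P_{k+1},
\end{equation}
together with $\chi=I\wedge P_-$ and $\varrho=P_1\wedge B_1+P_L\wedge B_{L-1}$. By Eq.~\eqref{eq:cont} the sums telescope:
\begin{align}
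\mathcal MY_1&=-\xi+2\nu\chi,\label{eq:Y1}\\
\mathcal MY_2&=-\sum_{k=0}^L\hat B_k\wedge(G_k+G_{k+1})+2\sigma K\wedge P_+
=-\sum_{k=1}^L(B_k+B_{k-1})\wedge G_k+\nu^2\varrho+2\sigma K\wedge P_+,\\
\mathcal MY_3&=-\sum_{k=1}^L(B_k+B_{k-1})\wedge(P_{k+1}-2P_k+P_{k-1})-\nu^2\varrho .
\end{align}
The terms in $\varrho$ cancel in the sum of the last two lines. With Eq.~\eqref{eq:KPK},
\begin{equation}
\Sigma_3=-\mathcal M(Y_2+Y_3)-2\sigma P_+\wedge K .
\label{eq:S3}
\end{equation}
Equation~\eqref{eq:alg} supplies one more relation,
\begin{equation}
\mathcal M(I\wedge K)=2\nu P_+\wedge K+2\sigma\chi .
\label{eq:IK}
\end{equation}

The explicit form of $\xi$ gives
\begin{equation}
\av{\xi,Y_1}=\av{\xi,Y_3}=0,\qquad \av{\xi,Y_2}=-8\nu,\qquad \av{\xi,I\wedge K}=8(L-1).
\end{equation}
Pairing Eqs.~\eqref{eq:Y1} and \eqref{eq:IK} with $u$ and using Eq.~\eqref{eq:dual}, we find
\begin{equation}
\mathcal E=2\nu\av{u,\chi},\qquad 8(L-1)=2\nu\av{u,P_+\wedge K}+\frac\sigma\nu\,\mathcal E .
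\end{equation}
Equation~\eqref{eq:S3} then yields
\begin{equation}
\av{u,\Sigma_3}=8\nu-\frac{8\sigma}\nu(L-1)+\frac{\sigma^2}{\nu^2}\,\mathcal E=\frac{\mathcal E}{4\alpha^2}-\frac{4\ell}\alpha .
\end{equation}
Define $\theta$ by $\mathcal E=16\alpha\ell\theta$. Equations~\eqref{eq:J2} and \eqref{eq:Sigma} now give Eq.~\eqref{eq:main}.

\emph{One-particle formula.} We have $\mathcal SY_1=2\nu\chi$. Since $\mathcal M^*=2\mathcal S-\mathcal M$, Eq.~\eqref{eq:Y1} gives $\mathcal M^*Y_1=\xi+2\nu\chi$. Thus $u=Y_1-2\nu(\mathcal M^*)^{-1}\chi$, and $\av{Y_1,\chi}=4(L-1)$ implies
\begin{equation}
\mathcal E=8\nu(L-1)-4\nu^2\int_0^\infty\av{\chi,\;gg^T\wedge gP_-g^T}\,ds .
\end{equation}
Reflection symmetry gives $\av{P_-,gg^T}=0$ and $\av{P_-,gP_-g^T}=2(g_{11}^2-g_{1L}^2)$. The integrand is therefore $4\|g\|^2_{\rm HS}(g_{11}^2-g_{1L}^2)$, which proves Eq.~\eqref{eq:theta}.

\subsection{Upper bound and size dependence}

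The inequality $\theta>1/2$ is what makes the sign of the correction independent of the bias. Since $\bar N^2-\Delta^2/4=\NL\NR$, Eq.~\eqref{eq:main} gives
\begin{equation}
J_2^H-J_2\ge8\alpha^3\Delta\,\ell\,(\bar N+\NL\NR)>0 .
\label{eq:gap}
\end{equation}

\begin{corollary}
There are constants $c',C'>0$, depending only on $\gamma,\NL,\NR$, such that for every $L\ge2$,
\begin{equation}
4\alpha^3\Delta\,\ell\,(\bar N+\NL\NR)\,U^2\le J_H-\bar J_T\le C'LU^2
\end{equation}
whenever $0<|U|\le c'L^{-13}$ and $U^{-4}\le T\le\exp[c'/(|U|L^3)]$.
\end{corollary}

To see this, take $M=3$ in Theorem~\ref{th:1}. With $\tau=O(L^3)$, the remainders there and in Eq.~\eqref{eq:J2H} are $O(L^{27}U^4)$. Since $\ell\ge L/(2\sigma)$, they are less than half of $U^2$ times the lower bound in Eq.~\eqref{eq:gap} once $c'$ is small. The upper estimate follows from $\ell\theta\le L-1$.

The Hartree current is thus an upper bound at weak interaction, but its error is of order $U^2L$. For long chains, Eq.~\eqref{eq:bounds} confines $\theta$ between $1/(1+8\alpha^2)\ge2/3$ and $1$, up to $O(1/L)$. Both weak and strong reservoir coupling give $\alpha\to0$. In these limits the slope is determined:
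\begin{equation}
J_2=-16\alpha^3\Delta\,\bar N(\bar N+1)\,L\,[1+O(\alpha^2)+O(1/L)].
\label{eq:slope}
\end{equation}

Ref.~\cite{EC} mostly uses $\gamma=1$, $\NL=0$, and $\NR=1$. Then $J_2^H=-2/625$ and $J_2/J_2^H=4+40\ell\theta-10\ell$. By Eq.~\eqref{eq:bounds}, this ratio lies between $49$ and $96$ for $L=4$ and exceeds $2\times10^4$ for $L=1000$. The first estimate is consistent with the faster decrease of the current seen in the truncated simulations of that work.

\subsection{Dimer at large bias}

The permitted interaction in the Corollary depends on the reservoir densities. This dependence cannot be removed.

\begin{theorem}\label{th:3}
Let $L=2$ and $\NL=0$, and fix $\gamma>0$ and $U\ne0$. There is a constant $c>0$ such that, for all sufficiently large $\NR$,
\begin{equation}
\liminf_{T\to\infty}\bar J_T\ge c\,\frac{\ln\NR}{\NR},\qquad\text{whereas}\qquad J_H\le\frac{4\sigma^2}{\nu^3U^2\NR}
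\end{equation}
for every solution of the Hartree equations.
\end{theorem}

The second inequality follows from Eq.~\eqref{eq:cubic}, which gives $J_H\le\nu\Delta/\sigma$ and hence $\Delta-J_H/\nu\ge\nu^2\Delta/\sigma$. The first is proved in Appendix~\ref{app:c}. Physically, the Hartree potential keeps the two sites detuned by an amount of order $U\NR$. In the exact state the occupation of the second site fluctuates widely, and the episodes of low occupation carry more current.

\section{Discussion}\label{sec:disc}

Equation~\eqref{eq:main} separates two sources of error. The factor $4$ in its first term comes from exchange, which doubles the mean-field potential. It can be restored by replacing $U$ with $2U$ in Eq.~\eqref{eq:H}. The second term comes from the connected four-point function. No rescaling of the mean field produces it, because Eq.~\eqref{eq:cubic} remains independent of $L$. Convergence of the Hartree current with system size therefore gives no evidence that it is accurate for a long chain.

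In the original variables, $Y_1$ represents $\sum_{j<k}(-1)^{j-k}(a_j^{\dagger2}a_k^2-{\rm H.c.})$, up to a factor. It moves a pair of bosons over any distance. Its staggered pair density is the bosonic counterpart of $\eta$ pairing~\cite{Yang89}. The slope in Eq.~\eqref{eq:slope} depends on the contacts, so it should not be read as a bulk resistivity.

Several questions remain open. The range $|U|\le c'L^{-13}$ is a sufficient condition that we have not optimized, and it is far narrower than the range explored numerically in Ref.~\cite{EC}. We have not determined the current as $L\to\infty$ at fixed $U$, where simulations indicate diffusion~\cite{Bychek20}. For $L\ge3$ we do not control times beyond the exponential window of Theorem~\ref{th:1}. Finally, we established the sign of $J_2^H-J_2$ only for the uniform chain with equal reservoir couplings. For other profiles, Eq.~\eqref{eq:rec} computes the exact coefficient in polynomial time.

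\section{Conclusion}\label{sec:concl}

The 3rd Q solution supports an expansion of the bosonic current with polynomial cost and a proved error at every order, without a cutoff on the boson number. For the uniform chain, the leading interaction correction is given by Eq.~\eqref{eq:main} at arbitrary length and bias. It shows that the Hartree current is an upper bound at sufficiently weak interaction, with an error proportional to $U^2L$. At large bias the bound fails in the dimer for every nonzero interaction.

\appendix

\section{Error bound}\label{app:a}

We write $\hat N=\sum_jn_j$, $\Gamma=A+A^T=\gamma P_+$, and $q=\int_0^\infty g^Tg\,ds$. Constants have the dependence stated in Theorem~\ref{th:1} and may change from line to line. From $A^Tq+qA=I$ we obtain
\begin{equation}
\Tr(q\Gamma)=L,\qquad \Tr(q\Gamma q)=\Tr q=\tau-1 .
\label{eq:q}
\end{equation}
In particular, $L\le\gamma\tau$.

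\emph{Size of the polynomials.} Define $\|O\|_\tau=\sum_r\tau^r\|o_r\|$, using operator norms. Since $g$ is a contraction, $\int\|g^{\otimes r}x\|^2ds\le\|q\|\,\|x\|^2$. By the Cauchy-Schwarz inequality, the integral in Eq.~\eqref{eq:solve} increases a norm by at most $\tau$. The partial trace increases it by at most $\Tr Q$. For polynomials of order $k$ it follows that
\begin{equation}
\|F\|_\tau\le C_k\tau\|O\|_\tau,\qquad |\av O_0|\le C_k\|O\|_\tau .
\end{equation}
The commutator with $V$ raises the order by at most one. Its kernels are sums of a bounded number of commutators of $f_r$ with operators of norm at most one. Hence $\|[V,F]\|_\tau\le C_k\tau\|F\|_\tau$. Starting from $\|\hat J\|_\tau\le C\tau$, we find
\begin{equation}
|J_m|+\|O_m\|_\tau\le C_m\tau^{2m+1},\qquad \|F_m\|_\tau\le C_m\tau^{2m+2}.
\label{eq:norms}
\end{equation}

\emph{Evolution in Fock space.} The state is block diagonal in $\hat N$, and each block is finite dimensional. Let $\rho'_s$ solve the Lindblad equation on $\hat N\le n_*$, with the gain jump out of the top block deleted but its anticommutator kept. For block-diagonal $O$,
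\begin{equation}
\frac d{ds}\Tr(\rho'_sO)=\Tr(\rho'_s\Li^*O)-\sum_jQ_{jj}\Tr(b_j^\dagger\rho'_{\rm top}b_j\,O),
\label{eq:kill}
\end{equation}
where $\rho'_{\rm top}$ is the block with $\hat N=n_*$. The last term is nonpositive if $O\ge0$.

The expansion in the number of jumps shows that $\rho'_s$ is positive and increases with $n_*$. Its limit is the untruncated solution $\rho_s$~\cite{Davies77}. The inequalities $\Li^*\hat N\le C$ and $\Li^*\hat N^2\le C(1+\hat N)$ give
\begin{equation}
\Tr(\rho_s\hat N^2)\le C(1+s)^2 .
\label{eq:crude}
\end{equation}
With $O=1$ in Eq.~\eqref{eq:kill}, this also shows that no trace is lost as $n_*\to\infty$.

\emph{Uniform moments.} We use a Lyapunov function in the sense of Ref.~\cite{Meyn93}. Put
\begin{equation}
\kappa=\frac1{4(1+\NR)},\qquad \lambda=\frac\kappa\tau,\qquad q'=q+\tau I,\qquad w=I+\lambda q' .
\end{equation}
Then $1+\kappa\le w\le1+2\kappa\le3/2$. Let $W$ be the operator with normal symbol $\exp(\lambda\bar zq'z)$. It equals $w^{\otimes n}$ on the $n$-particle space. Equation~\eqref{eq:L0} gives
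\begin{equation}
\Li_0^*W=\lambda\Tr(q'Q)\,W-\lambda\sum_{jk}R_{jk}\,b_j^\dagger Wb_k,\qquad R=I+\tau\Gamma-\lambda q'Qq' .
\end{equation}
By Eq.~\eqref{eq:q} and $Q\le\NR\Gamma$, we have $\Tr(q'Q)\le C\tau$ and $q'Qq'\le2\NR\tau(I+\tau\Gamma)$. The latter implies $R\ge1/2$. Moreover, $\sum_jb_j^\dagger Wb_j\ge\frac23\hat NW$, because $w\le3/2$.

On $n$ particles, $V$ is a sum of $n(n-1)/2$ pair terms of norm at most $1$ and $n$ one-body terms of norm at most $1/2$. Their commutators with $w\otimes w$ and $w$ have norms at most $10\kappa$ and $2\kappa$. Since $w\ge1$, we obtain $\pm i[V,W]\le5\kappa\hat N^2W$. Altogether,
\begin{equation}
\Li^*W\le\lambda\big(C\tau-\hat N/3+5|U|\tau\hat N^2\big)W .
\end{equation}

Now fix $n_*=\lfloor1/(30|U|\tau)\rfloor$. On $\hat N\le n_*$ the right side is at most $\lambda(C\tau-\hat N/6)W\le\lambda(e^{C\tau}-W)$. Equation~\eqref{eq:kill} then gives $\Tr(\rho_s'W)\le e^{C\tau}$ at all times. The $n$-particle block of $\rho'_s$ therefore has trace at most $e^{C\tau}(1+\kappa)^{-n}$. If $|U|\tau^2$ is small enough, $n_*/\tau$ is large, and for some $c_1>0$,
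\begin{equation}
\Tr[\rho'_s(1+\hat N)^k]\le C_k\tau^k,\qquad \Tr\rho'_{\rm top}\le e^{-4c_1n_*},\qquad 1-\Tr\rho'_s\le Cn_*s\,e^{-4c_1n_*}.
\label{eq:mom}
\end{equation}

\emph{Proof of Theorem~\ref{th:1}.} The first bound in Eq.~\eqref{eq:mom} gives $|\Tr(\rho'_sO)|\le C_k\|O\|_\tau$ for polynomials of order $k$. Take the expectation of Eq.~\eqref{eq:id} in $\rho'_s$ and average over $0\le s\le T$, with $T\le e^{c_1n_*}$. By Eq.~\eqref{eq:norms}, the last term contributes at most $C_M\tau(|U|\tau^2)^{M+1}$. By Eq.~\eqref{eq:kill}, the term containing $\Li^*$ contributes at most $C_M\tau^2/T$, plus a top-block term. That term and the effect of the missing trace are bounded by a power of $n_*$ times $e^{-3c_1n_*}$.

It remains to replace $\rho'_s$ by $\rho_s$. Their difference is positive, so the Cauchy-Schwarz inequality and Eq.~\eqref{eq:crude} give
\begin{equation}
|\Tr[(\rho_s-\rho'_s)\hat J]|\le C(1+s)(1-\Tr\rho'_s)^{1/2}\le C\sqrt{n_*}\,e^{-c_1n_*/2}.
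\end{equation}
All the exponentially small terms are at most $C_Mn_*^{-M-1}$ and are absorbed in the stated error.

For $L=2$ every site is damped, and $\Li^*\hat N^k=-\gamma k\hat N^k+O((1+\hat N)^{k-1})$. All moments of $\rho_s$ are then bounded uniformly in $s$ and $U$. Equation~\eqref{eq:id} can be averaged directly in $\rho_s$ for any $T$. \hfill$\square$

\emph{Lifetime of the uniform chain.} Let $d_{jk}=q_{j+1,k+1}-q_{jk}$, with $q_{0k}=0$. For $1\le j\le k\le L-2$, the $(j,k+1)$ entry of $A^Tq+qA=I$ reads
\begin{equation}
d_{jk}+d_{j-1,k+1}+\nu\delta_{j1}q_{1,k+1}=0 .
\end{equation}
Iteration gives $|d_{jj}|=|q_{1,2j+1}+\nu q_{1,2j}|$ for $2j<L$. Summing over $j$ and using reflection symmetry, every diagonal entry of $q$ is at most $(1+\nu)\sqrt L\,\|qe_1\|$. Equation~\eqref{eq:q} gives $\|qe_1\|^2=\Tr q/(4\nu)$. Hence $\Tr q\le(1+\nu)^2L^3/(4\nu)$.

\section{Bounds on the interaction correction}\label{app:b}

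For $L=2$, $g$ is $e^{-\nu s}$ times a rotation by the angle $s$. Equation~\eqref{eq:theta} gives $\theta=\sigma^2/(1+4\nu^2)$. This lies between $3/4$ and $\sigma$, as required.

For $L\ge3$ we use trial operators, in the spirit of the Dirichlet and Thomson principles for nonreversible Markov chains~\cite{Gaudilliere14}. Inverses of $\mathsf S$ and $\mathcal S$ are taken on their ranges. The matrices $P_1$ and $P_L$ are eigenvectors of $\mathsf S$ with eigenvalue $2\nu$, and $B_1$ and $B_{L-1}$ are eigenvectors with eigenvalue $\nu$. Set $\mu_1=\mu_L=1/\sigma$ and $\mu_j=1$ otherwise, and let $I'=\sum_j\mu_jP_j$.

\emph{Lower bound.} Equation~\eqref{eq:alg} gives $\mathsf AI'=(2\nu P_++\nu^2B_-)/\sigma$ and $\mathsf AB=2P_-+\nu B_+$. Therefore
\begin{equation}
\av{\mathsf AI',\mathsf S^{-1}\mathsf AI'}=8\alpha,\qquad \av{\mathsf AB,\mathsf S^{-1}\mathsf AB}=2/\alpha .
\end{equation}
The vectors $B$ and $I'$ are orthogonal, with squared norms $2(L-1)$ and $L-2+2/\sigma^2$. Also $\mathcal E=2\|\mathsf S^{1/2}u\|_{\rm HS}^2$, because $u$ is antisymmetric. Apply Eq.~\eqref{eq:dual} to $I'\wedge B$, and then use the Cauchy-Schwarz and Bessel inequalities:
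\begin{align}
8\ell=\av{\xi,I'\wedge B}&=2\av{\mathsf AI',uB}-2\av{\mathsf AB,uI'}\nonumber\\
&\le\sqrt{2\mathcal E}\,\Big[16\alpha(L-1)+\frac2\alpha\Big(L-2+\frac2{\sigma^2}\Big)\Big]^{1/2}.
\end{align}
With $\mathcal E=16\alpha\ell\theta$ and $8\alpha^2+2/\sigma^2=2/\sigma$, this is the lower bound in Eq.~\eqref{eq:bounds}. It exceeds $1/2$ because $8\alpha^2\le1/2$.

\emph{Upper bound.} Let $Y'=\sum_{j<k}\mu_j\mu_kP_j\wedge P_k$. The commutator $[\Omega,P_j]$ equals $B_j-B_{j-1}$ with $B_0$ and $B_L$ omitted. Telescoping as in Eq.~\eqref{eq:Y1} gives
\begin{equation}
r\equiv\xi+(\mathcal M-\mathcal S)Y'=\frac{\nu^2}\sigma\Big[\Big(I'+\frac{\nu^2}\sigma P_1\Big)\wedge B_1+\Big(I'+\frac{\nu^2}\sigma P_L\Big)\wedge B_{L-1}\Big].
\end{equation}
Since $\av{\xi,Y'}=0$, Eq.~\eqref{eq:dual} gives $\mathcal E=\av{u,r+\mathcal SY'}$. Since also $\av{r,Y'}=0$, the Cauchy-Schwarz inequality for the form $\mathcal S$ yields
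\begin{equation}
\mathcal E\le\av{r,\mathcal S^{-1}r}+\av{Y',\mathcal SY'}\le\frac{8\nu^3}{\sigma^2}\Big(L-2+\frac23\Big)+\frac{8\nu}{\sigma^2}\Big(L-2+\frac1{\sigma^2}\Big)\le16\alpha(L-1).
\end{equation}
This completes the proof of Theorem~\ref{th:2}. \hfill$\square$

\section{Lower bound at large bias}\label{app:c}

Let $\av{\cdot}$ be any limit point of the time-averaged state of the dimer. Such limits exist by the moment bounds at the end of the proof of Theorem~\ref{th:1}. They satisfy $\av{\Li^*X}=0$ for number-conserving $X$ of polynomial growth. We subtract $U\hat N/2$ from $H$, which does not affect such $X$. Constants here depend only on $\gamma$ and $U$.

Taking $X=\hat N$ gives $\av{\hat N}=\NR$. The current is therefore $\gamma\epsilon$, where $\epsilon=\av{n_1}$. We may assume $\epsilon\le1$, since otherwise there is nothing to prove. Taking $X=\hat N^2$ gives
\begin{equation}
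2\av{\hat N^2}=2\NR^2+2\NR+2\NR\av{n_2},\qquad\text{so}\qquad \av{n_2^2}\le2\NR^2+\NR .
\end{equation}
Put $n_0=\sqrt{\NR}$, $\phi(n)=(n+n_0)^{-2}$, and $\Lambda=\av{n_2\phi(n_2)}$. We show that $\Lambda\le C\epsilon$ and that $\Lambda\ge c\ln\NR/\NR$.

\emph{First inequality.} Let $\Phi=a_2\phi(n_2)$ and $X=|1\rangle\langle0|\otimes\Phi$, where the first factor acts on site $1$. Then
\begin{align}
\Li^*X={}&|1\rangle\langle0|\,a_2[\psi(n_2)-\nu\phi(n_2)]+\sqrt2\gamma\,|2\rangle\langle1|\,\Phi-i\sqrt2\,|2\rangle\langle0|\,a_2\Phi\nonumber\\
&-i|0\rangle\langle0|\,n_2\phi(n_2)+i|1\rangle\langle1|\,(n_2+1)\phi(n_2+1).
\label{eq:LX}
\end{align}
For $n\ge1$, the function $\psi$ is
\begin{align}
\psi(n)={}&-iU(n-1)\phi(n)+\gamma\big[(n-1)\phi(n-1)-(n-\tfrac12)\phi(n)\big]\nonumber\\
&+\gamma\NR\big[(n+1)\phi(n+1)-2n\phi(n)+(n-1)\phi(n-1)\big].
\end{align}
The second difference is $O((n+n_0)^{-3})$ and $\NR=n_0^2$, so $|\psi|^2\le C\phi$.

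The probability of $n_1\ge1$ is at most $\epsilon$. Each term in the first line of Eq.~\eqref{eq:LX} is the projector on this event times an operator $X'$ with $X'^\dagger X'\le Cn_2\phi(n_2)$. Its expectation is therefore at most $C\sqrt{\epsilon\Lambda}$ in modulus. Since $n\phi(n)\le1/n_0$, the expectation of the second line differs from $-i\Lambda$ by at most $2\epsilon/n_0$. Thus $\Lambda\le2\epsilon/n_0+C\sqrt{\epsilon\Lambda}$, which implies $\Lambda\le C\epsilon$.

\emph{Second inequality.} Let $h(n)=\sum_{0\le k<n}k\phi(k)$, so that $h(n)\le\ln(1+n/n_0)\le\sqrt{n/n_0}$. Choose $X=f(n_2)$ with $f(n)-f(n-1)=h(n)/n$. The dissipative part of $\Li^*X$ is
\begin{equation}
\gamma\big[\NR h(n_2+1)-(\NR+1)h(n_2)\big]=\gamma\big[\NR\,n_2\phi(n_2)-h(n_2)\big].
\end{equation}
The hopping part is $-ia_1^\dagger a_2\,h(n_2)/n_2+{\rm H.c.}$, whose expectation is at most $2\sqrt{\epsilon/n_0}$ in modulus. Hence
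\begin{equation}
\NR\Lambda\ge\av{h(n_2)}-\frac2{\gamma\sqrt{n_0}} .
\end{equation}

We have $\av{n_2}\ge\NR-1$. With the bound on $\av{n_2^2}$, the Paley-Zygmund inequality shows that $n_2\ge(\NR-1)/2$ with probability at least $1/10$ for large $\NR$. On this event, $h(n_2)\ge\frac14\ln[n_2/(n_0+1)]\ge c\ln\NR$. Therefore $\Lambda\ge c\ln\NR/\NR$, which proves Theorem~\ref{th:3}. \hfill$\square$

\end{document}
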